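# A short proof of the rate bounds for simultaneous computation and communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey, Bjelaković, Gastpar and Zhu proved inner and outer bounds for a Gaussian multiple-access channel shared by digital transmitters and by analog transmitters that compute sums over the air. We give a short, elementary proof of both bounds. The inner bound reduces to the fact that a 2×2 orthogonal map keeps two numbers inside a fixed interval. The outer bound follows from one Markov chain on whole blocks. The proof also lowers the peak-amplitude penalty in the inner bound from $2+\sqrt2\approx3.41$ to $\sqrt2+\sqrt3\approx3.15$.

## 1. The known theorem and what is new

### The model

We use the model of [1] with lighter notation. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $C(x)=\frac12\log(1+x)$. The parameters $A,\sigma,P_j,B_j$ are positive. A scheme of length $n$ has two kinds of transmitters.

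- Analog transmitter $i\in\{1,\dots,K_a\}$ holds $s_i\in[-1,1]^L$. It sends $a_i(s_i)\in\mathbb R^n$, where $\|a_i(s_i)\|_\infty\le A$.
- Digital transmitter $j\in\{1,\dots,K_d\}$ holds a message $M_j$, uniform on a set of size $N_j$. It sends $x_j(M_j)\in\mathbb R^n$, where every codeword satisfies $\|x_j\|^2\le nP_j$ and $\|x_j\|_\infty\le B_j$.

The receiver observes
$$Y=\sum_i a_i(s_i)+\sum_j x_j(M_j)+Z,\qquad Z\sim\mathcal N(0,\sigma^2I_n),$$
where the messages and the noise are mutually independent. It decodes the messages and forms an estimate $\hat f$ of $f=\sum_i s_i\in\mathbb R^L$. All maps are measurable.

A rate vector $R\in[0,\infty)^{K_d}$ is *achievable with analog rate $\beta$ and analog error $V$* if there is a scheme for each $n$ such that:

1. $N_j\ge e^{nR_j}$ for all $j$, and $L\ge\beta n$.
2. For all analog inputs, the probability that some message is decoded wrongly is at most $\varepsilon_n$, where $\varepsilon_n\to0$.
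3. For all large $n$, all analog inputs and all $\ell\le L$, we have $\mathbb E(\hat f_\ell-f_\ell)^2\le V$.

Let $\mathcal H_{\beta,V}$ be the closure of the set of these vectors. In condition 3 one may either average over the messages or require the bound for every message tuple. Our proof covers both conventions.

Let $\mathcal D(P,B)$ be the ordinary capacity region under the constraints $P=(P_j)$ and $B=(B_j)$. It is defined in the same way, with no analog transmitters and no analog requirements.

For $J\subseteq\{1,\dots,K_d\}$, write $R_J=\sum_{j\in J}R_j$ and $P_J=\sum_{j\in J}P_j$. Let $\mathcal O_{\beta,V}$ be the set of rate vectors that satisfy
$$R_J\le C\!\left(\frac{P_J+k^2A^2}{\sigma^2}\right)-\left[\frac\beta2\log\frac{2k^2}{\pi eV}\right]^+ \tag{1}$$
for every $J$ and every $k\in\{0,\dots,K_a\}$. Here $[x]^+=\max(x,0)$, and the last term is $0$ when $k=0$.

### The known result

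**Theorem 1** (Frey, Bjelaković, Gastpar and Zhu [1, Theorem 1]). *Let $0<\beta<1$, let $p$ be the largest integer with $1/p>\beta$, and put $V=\sigma^2/(pA^2)$. Then*
$$\Big(1-\frac1p\Big)\,\mathcal D\!\left(\frac{P}{1-\beta},\frac{B}{2+\sqrt2}\right)\subseteq\mathcal H_{\beta,V}\subseteq\mathcal O_{\beta,V}.$$

In [1], $1/p$ is called $\beta'$ and $2+\sqrt2$ is written $\sqrt2/(\sqrt2-1)$. The inner region is written there by dividing the rates by $1-\beta'$. In the degenerate case $p=1$ we read it as $\{0\}$, as displayed above.

I know of no proof of Theorem 1 other than the one in [1], and of no improvement of its bounds.

### What is new

We prove the following slightly stronger statement. Throughout,
$$c=\sqrt2+\sqrt3.$$

**Theorem 2.**

*(a) For every integer $p\ge2$ and every $0<\beta<1/p$,*
$$\Big(1-\frac1p\Big)\,\mathcal D\!\left(\frac{P}{1-1/p},\frac Bc\right)\subseteq\mathcal H_{\beta,\;\sigma^2/(pA^2)}.$$

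*(b) For every $0<\beta<1$ and $V>0$, we have $\mathcal H_{\beta,V}\subseteq\mathcal O_{\beta,V}$.*

Theorem 2 implies Theorem 1. For $p\ge2$, this is because $c<2+\sqrt2$, $1-1/p<1-\beta$, and $\mathcal D$ grows when its constraints are relaxed. For $p=1$, the zero rate vector is achieved by $L=n$, $a_i(s_i)=As_i$, $x_j=0$ and $\hat f=Y/A$.

The main contribution is the simpler proof, which rests on two changes.

**An invariant interval replaces the matrix estimates.** The difficulty in the inner bound is to map $\mathbb R^{p-1}$ isometrically onto the zero-sum hyperplane of $\mathbb R^p$ while increasing peaks by at most a constant factor. In [1] this takes separate recursions for even and odd $p$, an induction for orthonormality, and a second induction for the row sums. The second induction writes $p=2^k+k'$ and ends with a geometric series. We instead keep the constant direction as an extra input, and allow that input to be as large as the outputs. This stronger statement follows by induction from one scalar inequality, with no cases.

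**The converse is done on whole blocks.** In [1] it passes through a single-letter bound with a time-sharing variable, a smoothing argument, two auxiliary lemmas, and separate channel bounds for the analog and digital inputs. We treat the selected transmitters as one input to a point-to-point channel, and none of these steps is needed.

Several ideas are taken from [1]: analog repetition combined with zero-sum digital blocks, identical uniform analog inputs in the converse, and the two lower bounds on information used there. The orthogonal map in Section 2 is an unbalanced Haar transform [2, 3]. We use no result from [1], [2] or [3]. The only outside facts we need are the chain rule, data processing, Fano's inequality and the Gaussian maximum-entropy bound [4].

## 2. The inner bound

**Lemma.** *For every $p\ge1$ there is an orthogonal map $Q_p$ of $\mathbb R^p$ such that*
$$Q_p(\sqrt p,0,\dots,0)=(1,\dots,1)\qquad\text{and}\qquad Q_p\big([-c,c]\times[-1,1]^{p-1}\big)\subseteq[-c,c]^p.$$

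*Proof.* Let $Q_1$ be the identity. For $p\ge2$ put
$$q=\lfloor p/2\rfloor,\qquad r=\lceil p/2\rceil,\qquad u=\sqrt{q/p},\qquad v=\sqrt{r/p}.$$
Then $u^2+v^2=1$ and $u^2,v^2\in[\frac13,\frac23]$, so
$$\frac v{1-u}=\frac{1+u}v\le\frac{1+\sqrt{2/3}}{\sqrt{1/3}}=c.$$
Thus $uc+v\le c$, and by symmetry $vc+u\le c$.

For $t,w\in\mathbb R$, $y\in\mathbb R^{q-1}$ and $z\in\mathbb R^{r-1}$, define
$$Q_p(t,w,y,z)=\big(Q_q(ut+vw,\;y),\ Q_r(vt-uw,\;z)\big).$$
The map $(t,w)\mapsto(ut+vw,\;vt-uw)$ is orthogonal, sends $(\sqrt p,0)$ to $(\sqrt q,\sqrt r)$, and sends $[-c,c]\times[-1,1]$ into $[-c,c]^2$. So $Q_p$ inherits all three required properties from $Q_q$ and $Q_r$. ∎

The coding scheme is now ordinary time sharing, carried out in the coordinates given by $Q=Q_p$.

*Proof of Theorem 2(a).* Let $\rho$ be a rate vector achievable on the purely digital channel with powers $P/(1-1/p)$ and peaks $B/c$. Put $L=\lfloor n/p\rfloor$ and $m=(p-1)L$. From a sequence of codes achieving $\rho$, take the code of length $m$. Cut the codeword of digital transmitter $j$ into pieces $\xi_{j1},\dots,\xi_{jL}\in\mathbb R^{p-1}$.

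In the $\ell$-th block of $p$ channel uses:

- analog transmitter $i$ sends $Q(\sqrt p\,As_{i\ell},\,0)=As_{i\ell}(1,\dots,1)$;
- digital transmitter $j$ sends $Q(0,\,\xi_{j\ell})$.

Everyone sends $0$ in the remaining $n-pL$ channel uses.

*Constraints.* The analog peak is at most $A$. Since $\|\xi_{j\ell}\|_\infty\le B_j/c$, the Lemma bounds the digital peak by $B_j$. Since $Q$ is orthogonal, the digital energy is at most $mP_j/(1-1/p)=pLP_j\le nP_j$.

*Errors.* Let $Y^{(\ell)}$ and $Z^{(\ell)}$ be the $\ell$-th blocks of the output and the noise. The receiver computes
$$Q^{\mathsf T}Y^{(\ell)}=\Big(\sqrt p\,Af_\ell,\ \sum_j\xi_{j\ell}\Big)+Q^{\mathsf T}Z^{(\ell)}.$$
By orthogonality, the entries of the vectors $Q^{\mathsf T}Z^{(\ell)}$ are again independent $\mathcal N(0,\sigma^2)$ variables.

Dividing the first coordinate by $\sqrt p\,A$ gives an estimate $\hat f_\ell\sim\mathcal N\big(f_\ell,\sigma^2/(pA^2)\big)$, for all messages and all analog inputs. The other coordinates, taken over all $\ell$, are exactly the output of the purely digital channel for the chosen code. That code's decoder therefore keeps its original error probability, whatever the analog inputs are.

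*Rates.* Fix $0<\lambda<1-1/p$. We have $L/n\to1/p>\beta$ and $m/n\to1-1/p>\lambda$. So for all large $n$, $L\ge\beta n$ and $N_j\ge e^{m\rho_j}\ge e^{n\lambda\rho_j}$. The finitely many remaining $n$ do not affect conditions 2 and 3, so for them we take $L$ and $N_j$ as large as required and send zeros.

Thus $\lambda\rho$ is achievable. Letting $\lambda\uparrow1-1/p$ and taking the closure over $\rho$ proves (a). ∎

Blocks of unequal lengths $n_1,\dots,n_L$, which are also considered in [1], are handled by using $Q_{n_\ell}$ in block $\ell$. The $\ell$-th estimate then has variance $\sigma^2/(n_\ell A^2)$.

## 3. The outer bound

We use the maximum-entropy bound in the following form. If $X\in\mathbb R^d$ has a conditional density given $U$, and $\mathbb E\|X-g(U)\|^2\le d\tau$ for some function $g$ and some $\tau>0$, then
$$h(X\mid U)\le\frac d2\log(2\pi e\tau). \tag{2}$$
This is the nonnegativity of relative entropy with respect to $\mathcal N(g(U),\tau I_d)$, averaged over $U$. Taking $U$ constant gives the unconditional bound.

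*Proof of Theorem 2(b).* The set $\mathcal O_{\beta,V}$ is closed, so it suffices to prove (1) for an achievable $R$. Fix $J$, $k$ and a large $n$, and write $M_J=(M_j)_{j\in J}$.

Let $S$ be uniform on $[-1,1]^L$ and independent of the messages and the noise. Set $s_i=S$ for $i\le k$ and $s_i=0$ for $i>k$, so that $f=kS$. Conditions 2 and 3 hold for all analog inputs, so they also hold on average over $S$. Put
$$W=\sum_{i\le k}a_i(S)+\sum_{j\in J}x_j(M_j).$$

*The channel.* The first sum has norm at most $kA\sqrt n$. This sum and the codewords $x_j(M_j)$ are mutually independent, so their variances add:
$$\mathbb E\|W-\mathbb EW\|^2\le n(k^2A^2+P_J).$$
The remaining signal $Y-W-Z$ is independent of $(M_J,S,Z)$. Hence
$$(M_J,S)\to W\to W+Z\to Y$$
is a Markov chain. We use, in turn, the independence of $M_J$ and $S$, data processing, and (2):
$$\begin{aligned}
I(M_J;Y)+I(S;Y)&\le I(M_J,S;Y)\le I(W;W+Z)\\
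&=h(W+Z)-h(Z)\le n\,C\!\left(\frac{P_J+k^2A^2}{\sigma^2}\right).
\end{aligned} \tag{3}$$

*The messages.* Fano's inequality gives
$$I(M_J;Y)\ge(1-\varepsilon_n)\,nR_J-\log2. \tag{4}$$

*The sums.* Suppose $k\ge1$. The vector $S$ has a density, and $I(S;Y)$ is finite by (3), so $S$ has a conditional density given $Y$. Condition 3 gives $\mathbb E\|S-\hat f/k\|^2\le LV/k^2$. By (2),
$$I(S;Y)=h(S)-h(S\mid Y)\ge L\log2-\frac L2\log\frac{2\pi eV}{k^2}=\frac L2\log\frac{2k^2}{\pi eV}.$$
Since $I(S;Y)\ge0$ and $L\ge\beta n$, it follows that
$$I(S;Y)\ge n\left[\frac\beta2\log\frac{2k^2}{\pi eV}\right]^+. \tag{5}$$
For $k=0$, (5) is trivial.

Insert (4) and (5) into (3), divide by $n$, and let $n\to\infty$. This gives (1). ∎

**Remark.** Bounding the analog and digital inputs together also repairs a step in the proof of [1, Corollary 1]. That proof splits the channel information into two terms and bounds the analog term by $C\big(k^2A^2/(P_J+\sigma^2)\big)$. This intermediate bound does not hold for all admissible inputs. If the digital inputs are zero and the analog inputs carry information, the term is positive and independent of $P_J$, while the bound tends to $0$ as $P_J\to\infty$. Only the bound on the total is needed, and (3) proves it directly.
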